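# A necessary and sufficient condition for equiconvergence of spectral decompositions of Hill–Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-d^2/dx^2+Q'$ on $[0,\pi]$, with complex $Q\in L^2$ and Birkhoff-regular boundary conditions. Let $S_N$ and $S_N^0$ be the partial sums of the spectral decompositions of $L$ and of the free operator. For $1<a<b<\infty$ we prove that $\|S_N-S_N^0\|_{L^a\to L^b}\to0$ if and only if
$$\sup_{\xi\in\mathbb R}\Big|\int_I Q(t)e^{i\xi t}dt\Big|=o\big(|I|^{1/a-1/b}\big)$$
as the length of the interval $I$ tends to $0$. Convergence on every $f\in L^a$ is equivalent to the same condition with $O$ in place of $o$. For periodic, antiperiodic and Dirichlet conditions we also compute the kernel of $S_N-S_N^0$ up to a uniformly small error. This gives necessary and sufficient conditions in the remaining cases $a=1$ and $b=\infty$.

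## 1. Introduction

### Setting

Let $J=[0,\pi]$, $Q\in L^2(J)$ and $v=Q'$. Put $u^{[0]}=u$ and $u^{[1]}=u'-Qu$. Following [7], the operator $L=-d^2/dx^2+v$ is defined by
$$Lu=-(u^{[1]})'-Qu^{[1]}-Q^2u .$$
Its domain consists of those $u$ for which $u,u^{[1]}$ are absolutely continuous, $Lu\in L^2$, and
$$\alpha_ju^{[n_j]}(0)+\beta_ju^{[n_j]}(\pi)+n_j\big(\alpha_j'u(0)+\beta_j'u(\pi)\big)=0,\qquad j=1,2,$$
where $n_j\in\{0,1\}$. We assume Birkhoff regularity:
$$(-1)^{n_2}\alpha_1\beta_2\ne(-1)^{n_1}\alpha_2\beta_1. \tag{1}$$
This includes the periodic and antiperiodic conditions $Per^\pm$ and the Dirichlet condition $Dir$. The free operator $L^0$ corresponds to $Q=0$.

Let $\nu_N=N+\kappa$, where $\kappa\in[0,1)$ is fixed and avoids at most four values determined by the boundary conditions (see §2). Let $S_N$ and $S_N^0$ be the Riesz projections of $L$ and $L^0$ for the eigenvalues $k^2$ with $|\operatorname{Re}k|<\nu_N$. For $Per^\pm$ and $Dir$ we take $\kappa=1/2$, which for large $N$ gives the projections of [1]. We write
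$$K_N=S_N-S_N^0$$
both for the operator and for its kernel.

For a pair of exponents $(a,b)$, *norm equiconvergence* means $\|K_N\|_{a\to b}:=\|K_N:L^a\to L^b\|\to0$. *Strong equiconvergence* means $\|K_Nf\|_b\to0$ for every $f\in L^a$.

### Previous results

Djakov and Mityagin [1] proved norm equiconvergence for $Per^\pm$ and $Dir$ in the following cases:

* $v\in H^{-1}$, $1<a\le b<\infty$ and $1/a-1/b<1/2$;
* $v\in H^{-\alpha}$ with $1/2<\alpha<1$, $b=\infty$ and $1/a=3/2-\alpha$.

For the pair $(1,\infty)$ their results include norm equiconvergence when $v\in L^1$ and strong equiconvergence when $v$ is a measure.

For $Dir$, Sadovnichaya proved strong equiconvergence for the pair $(2,\infty)$ and all $v\in H^{-1}$ [4]. She also gave sufficient conditions for $(1,\infty)$ [3].

The widest range of exponents known to me is due to Savchuk and Sadovnichaya [6], following the analogous result for Dirac systems [5]. For regular boundary conditions and $Q\in L^p$, $2\le p\le\infty$, they obtain strong equiconvergence when $1/a-1/b\le1-1/p$, excluding $(p,a,b)=(\infty,1,\infty)$.

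All of these are sufficient conditions on the potential. None of them is used below.

### New results

Define
$$M_Q(h)=\sup\Big\{\Big|\int_IQ(t)e^{i\xi t}dt\Big|:\ \xi\in\mathbb R,\ I\subset J\text{ an interval},\ |I|\le h\Big\},$$
$$\mu_\theta(Q)=\limsup_{h\to0}h^{-\theta}M_Q(h).$$
By Cauchy–Schwarz, $\mu_{1/2}(Q)=0$ for every $Q\in L^2$. Let
$$d(x,y)=\min(|x-y|,\pi-|x-y|),\qquad \delta(x)=\min(x,\pi-x).$$

**Theorem 1 (criterion).** *Let $1<a<b<\infty$ and $\theta=1/a-1/b$. For every $Q\in L^2$,*
$$\limsup_{N\to\infty}\|K_N\|_{a\to b}\ \asymp\ \limsup_{N\to\infty}\ \sup_{x,y}\,d(x,y)^{1-\theta}|K_N(x,y)|\ \asymp\ \mu_\theta(Q).$$
*Infinite values are allowed, and the constants depend only on $a$, $b$ and the boundary conditions (with $\kappa$ fixed). Moreover:*

1. *Norm equiconvergence holds if and only if $M_Q(h)=o(h^\theta)$.*
2. *Strong equiconvergence holds if and only if $M_Q(h)=O(h^\theta)$.*

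*For $0<\theta<1$, the same statements hold for $K_N$ acting between the Lorentz spaces $L^{1/\theta,1}\to L^\infty$ or $L^1\to L^{1/(1-\theta),\infty}$.*

Thus the class of potentials giving equiconvergence depends only on $1/a-1/b$, and not on the boundary conditions. The proof rests on the following uniform linearization.

**Theorem 2 (kernel asymptotics).** *Let $Q\in L^2$.*

*(a) For large $N$ the kernel $K_N$ is continuous, and $\sup_{J\times J}|K_N-T_N|\to0$. Here $T_N$, defined in (11) below, is linear in $Q$.*

*(b) Extend $Q$ to be $\pi$-periodic for $Per^\pm$, and odd and $2\pi$-periodic for $Dir$. With $m=(x+y)/2$, put*
$$D_N(x,y)=-\frac1{2\pi}\int_{|x-y|/2}^{\pi/4}\big[Q(m+s)-Q(m-s)\big]\frac{\sin(2N+1)s}{s}\,ds$$
*for $|x-y|\le\pi/2$, and $D_N(x,y)=0$ otherwise. Then $\sup_{J\times J}|K_N-\widetilde D_N|\to0$, where*
$$\widetilde D_N(x,y)=\begin{cases}D_N(x,y)\pm D_N(x,y+\pi)\pm D_N(x,y-\pi)&\text{for }Per^\pm,\\ D_N(x,y)-D_N(x,-y)-D_N(x,2\pi-y)&\text{for }Dir.\end{cases}$$

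For these three boundary conditions and all $1\le a,b\le\infty$, it follows that
$$\|K_N\|_{a\to\infty}=\sup_x\|\widetilde D_N(x,\cdot)\|_{a'}+o(1),\qquad \|K_N\|_{1\to b}=\sup_y\|\widetilde D_N(\cdot,y)\|_{b}+o(1), \tag{2}$$
where $1/a+1/a'=1$. So for $b=\infty$ or $a=1$, norm equiconvergence holds exactly when the corresponding explicit quantity tends to $0$. By Lemma 7 below, strong equiconvergence holds exactly when it is bounded.

The next two results hold for all regular boundary conditions and all $1\le a,b\le\infty$.

**Corollary 3 (critical exponent of a potential).** *Let*
$$\theta_Q=\sup\{\theta<1:M_Q(h)=O(h^\theta)\}\in[1/2,1].$$
*If $1/a-1/b<\theta_Q$, norm equiconvergence holds. If $1/a-1/b>\theta_Q$, then $\sup_N\|K_Nf\|_b=\infty$ for some $f\in L^a$.*

**Corollary 4 (sharp ranges).** *Let $2\le p\le\infty$.*

*(a) If $1/a-1/b\le1-1/p$ and $(p,a,b)\ne(\infty,1,\infty)$, norm equiconvergence holds for every $Q\in L^p$.*

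*(b) In every other case there are a real $Q\in L^p$ and $f\in L^a$ with $\sup_N\|K_Nf\|_b=\infty$. For $(\infty,1,\infty)$ one can take $Q$ continuous, with $Q(0)=Q(\pi)=0$.*

*(c) For $1/2<\alpha\le1$, norm equiconvergence holds for all $v\in H^{-\alpha}$ (that is, all $Q\in H^{1-\alpha}$) if and only if $1/a-1/b\le3/2-\alpha$.*

Part (c) contains both cases from [1] listed above. It also gives $\|K_N\|_{2\to\infty}\to0$ for all $v\in H^{-1}$. The range in (a) is that of [6]; here the convergence is in operator norm, and (b) shows that the range cannot be enlarged. The main new results are Theorems 1 and 2. Example B in §6 shows that their sufficient conditions also go well beyond the Lebesgue and Sobolev scales.

**Borrowed ideas.** Separating the first-order term follows [1]. The passage to a first-order system, and its control by oscillatory integrals like $\Upsilon$ below, follow Savchuk and Shkalikov [7, 8]. A Hardy–Hilbert inequality is used for a related purpose in [4]. The averaging in §5 is a form of the classical finite-propagation-speed method of Levitan and Marchenko (see [2]).

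Constants $C$ depend only on the exponents and the boundary conditions. Constants $C_Q$ may also depend on $Q$. We always write $\tau=\operatorname{Im}k\ge0$.

## 2. The Green matrix and the first-order term

Put $e_\pm=(1,\pm1)^T$, $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\operatorname{diag}(1,-1)$. Define $Z=(z_1,z_2)^T$ by
$$u=z_1+z_2,\qquad u^{[1]}=ik(z_1-z_2).$$
The equation $(k^2-L)u=f$ becomes
$$Z'=ik\sigma_3Z+WZ+\frac f{2ik}e_-,\qquad W=Q\sigma_1-\frac{Q^2}{2ik}e_-e_+^T. \tag{3}$$
Divide the $j$-th boundary condition by $(ik)^{n_j}$. By (1), for large $|k|$ the boundary conditions are equivalent to
$$\big(z_1(0),z_2(\pi)\big)^T=B(k)\big(z_1(\pi),z_2(0)\big)^T,$$
where $B(k)=B_\infty+O(1/k)$ is holomorphic.

Solving the diagonal system $Z'=ik\sigma_3Z+F$ with these conditions gives $Z(x)=\int_JG(x,t)F(t)\,dt$. Here $G=G^\circ+G^\partial$, with
$$G^\circ(x,t)=e^{ik|x-t|}\operatorname{diag}(1_{t<x},-1_{t>x}),$$
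$$G^\partial(x,t)=\operatorname{diag}\big(e^{ikx},e^{ik(\pi-x)}\big)\,\big(1-e^{i\pi k}B(k)\big)^{-1}B(k)\,\operatorname{diag}\big(e^{ik(\pi-t)},-e^{ikt}\big).$$

The polynomial $\det(1-zB_\infty)$ equals $1$ at $z=0$ and has at most two zeros. We require that no zero lie on the lines $e^{\pm i\pi\kappa}\mathbb R$. For $Per^\pm$ and $Dir$ the zeros are real, so $\kappa=1/2$ is allowed.

We can then fix $\tau_0$ and $N_0>\tau_0$, independent of $Q$, such that $(1-e^{i\pi k}B(k))^{-1}B(k)$ is holomorphic near, and bounded on,
$$\Omega=\{\tau\ge\tau_0\}\cup\bigcup_{N\ge N_0}\{\operatorname{Re}k=\pm\nu_N,\ \tau\ge0\}.$$
Hence, for $k\in\Omega$,
$$|G^\partial(x,t)|\le Ce^{-\tau(\delta(x)+\delta(t))},\qquad |G^\circ(x,t)|+|G(x,t)|\le Ce^{-\tau d(x,t)}. \tag{4}$$

The first-order term is
$$G_1(x,y)=\int_JG(x,t)Q(t)\sigma_1G(t,y)\,dt,\qquad g(x,y;k)=e_+^TG_1(x,y)e_-.$$
Let $g^\circ$ be the same expression with $G^\circ$ in place of $G$. The matrices $G$, $G^\circ$ and $G^\partial$ all have the following property.

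> **(E)** On each interval into which $x$ and $y$ divide $J$, the two columns of $G(x,t)$ are constant vectors times $e^{-ikt}$ and $e^{ikt}$, respectively. The two rows of $G(t,y)$ are constant vectors times $e^{ikt}$ and $e^{-ikt}$, respectively.

Put $\gamma=e_+^TGe_-$, so that $\gamma/(2ik)$ is the kernel of $(k^2-L^0)^{-1}$. Differentiating with the help of (E) gives
$$g(x,y;k)=-\frac1{2ik}\int_JQ(t)\,\partial_t\big[\gamma(x,t)\gamma(t,y)\big]dt. \tag{5}$$
The same formula holds for $g^\circ$, with $e^{ik|x-t|}$ in place of $\gamma(x,t)$. Thus, with $Q$ extended by zero and $m=(x+y)/2$,
$$g^\circ(x,y;k)=-\int_{|x-y|/2}^\infty\big[Q(m+s)-Q(m-s)\big]e^{2iks}ds. \tag{6}$$

Define
$$\Upsilon(k)=\sup_{0\le r\le s\le\pi}\max\Big\{\Big|\int_r^sQ(t)e^{2ik(t-r)}dt\Big|,\ \Big|\int_r^sQ(t)e^{2ik(s-t)}dt\Big|\Big\}.$$
Clearly $\Upsilon(k)\le\|Q\|_1$.

**Lemma 5.** *We have $\Upsilon(k)\to0$ as $k\to\infty$ in the closed upper half-plane. For $0<\theta<1$,*
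$$\limsup_{\tau\to\infty}\ \tau^\theta\sup_{\xi\in\mathbb R}\Upsilon(\xi+i\tau)\le\mu_\theta(Q).$$

*Proof.* Insert $e^{-2\tau(t-r)}=\int_{2\tau(t-r)}^\infty e^{-w}dw$ in the first integral, and the analogous formula in the second. Fubini's theorem gives
$$\Upsilon(\xi+i\tau)\le\sup_{I,\pm}\Big|\int_IQe^{\pm2i\xi t}dt\Big|,\qquad \Upsilon(\xi+i\tau)\le\int_0^\infty e^{-w}M_Q\Big(\frac w{2\tau}\Big)dw .$$
The first bound tends to $0$ as $|\xi|\to\infty$ by the Riemann–Lebesgue lemma, since the family $\{Q1_I\}$ is compact in $L^1$. The second tends to $0$ as $\tau\to\infty$.

If $\mu_\theta(Q)<\infty$, then $M_Q(h)\le C_Qh^\theta$ for all $h>0$. The reverse Fatou lemma then bounds the upper limit by $2^{-\theta}\Gamma(1+\theta)\mu_\theta(Q)\le\mu_\theta(Q)$. ∎

**Lemma 6.** *For $k\in\Omega$,*
$$|G_1(x,y)|\le C\,\Upsilon(k)e^{-\tau d(x,y)}, \tag{7}$$
$$|g(x,y;k)-g^\circ(x,y;k)|\le C\,\Upsilon(k)e^{-\tau(\delta(x)+\delta(y))}. \tag{8}$$

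*Proof.* The $(i,j)$ entry of $G(x,t)\sigma_1G(t,y)$ is
$$G_{i1}(x,t)G_{2j}(t,y)+G_{i2}(x,t)G_{1j}(t,y).$$
By (E), on each of at most three intervals $I$ each product has the form $ce^{\pm2ikt}$. The definition of $\Upsilon$ gives
$$\Big|\int_IQ\,ce^{\pm2ikt}dt\Big|\le\Upsilon(k)\sup_I|ce^{\pm2ikt}|.$$
By (4) and the triangle inequality for $d$, the supremum is at most $Ce^{-\tau d(x,y)}$. This proves (7).

In $g-g^\circ$, each product has at least one factor from $G^\partial$. Since $\delta(t)+d(t,y)\ge\delta(y)$, and likewise for $x$, each product is bounded by $Ce^{-\tau(\delta(x)+\delta(y))}$. The same argument gives (8). ∎

Let $\Gamma_N\subset\Omega$ be the polygonal path with successive vertices
$$-\nu_N,\quad -\nu_N+i\nu_N,\quad \nu_N+i\nu_N,\quad \nu_N.$$
Lemma 5 gives
$$\varepsilon_N:=\sup_{\Gamma_N}\Upsilon\to0. \tag{9}$$
For every nonincreasing function $\varphi\ge0$,
$$\int_{\Gamma_N}\varphi(\tau)\,|dk|\le4\int_0^{\nu_N}\varphi(\tau)\,d\tau. \tag{10}$$
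For $N\ge N_0$ we define
$$T_N(x,y)=\frac1{2\pi}\int_{\Gamma_N}g(x,y;k)\,dk. \tag{11}$$

## 3. Proof of Theorem 2

### Part (a)

For $k\in\Omega$, define an operator $A$ on $C(J;\mathbb C^2)$ and a kernel $G_W$ by
$$AZ(x)=\int_JG(x,t)W(t)Z(t)\,dt,\qquad G_W(x,y)=\int_JG(x,t)W(t)G(t,y)\,dt.$$
Then $\|A\|\le C_Q$, and $G_W$ is continuous by dominated convergence. By (3) and (7),
$$|G_W|\le C_Q\big(\Upsilon(k)+|k|^{-1}\big).$$
The operator $A^2$ has kernel $G_W(x,t)W(t)$, so $\|A^2\|\to0$ as $k\to\infty$ in $\Omega$. Therefore $(1-A)^{-1}=(1+A)(1-A^2)^{-1}$ exists and is uniformly bounded for large $k\in\Omega$.

For such $k$, the boundary problem for (3) is uniquely solvable. The resolvent $(k^2-L)^{-1}$ has the bounded kernel $e_+^T\mathcal Ge_-/(2ik)$, where
$$\mathcal G=G+G_W+A(1-A)^{-1}G_W \tag{12}$$
and the operators act in the first variable. In particular, the spectrum of $L$ is discrete, $|\operatorname{Im}k|$ is bounded over its eigenvalues $k^2$, and $\mathcal G-G$ is continuous.

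For large $N$, the image of $\Gamma_N$ under $k\mapsto k^2$ is a negatively oriented closed curve. It surrounds exactly the eigenvalues that define $S_N$ and $S_N^0$. Hence
$$K_N(x,y)=\frac1{2\pi}\int_{\Gamma_N}e_+^T(\mathcal G-G)(x,y)\,e_-\,dk,$$
and this kernel is continuous.

Put
$$P_x(\tau)=\int_Je^{-\tau d(x,t)}|Q(t)|\,dt,\qquad R_x(\tau)=\int_Je^{-\tau d(x,t)}|Q(t)|^2dt.$$
Both are bounded by $C_Q$. By (4) and (7),
$$\sup_t|G_1(t,y)|\le C\min(P_y,\Upsilon),\qquad \sup_t|(G_W-G_1)(t,y)|\le CR_y/|k|,$$
$$|AZ(x)|\le C\big(P_x+R_x/|k|\big)\|Z\|_\infty.$$
Inserting these bounds in (12), we obtain on $\Gamma_N$
$$|(\mathcal G-G-G_1)(x,y)|\le C_Q\Big[P_x\min(P_y,\varepsilon_N)+\frac{R_x+R_y}{\nu_N}\Big]. \tag{13}$$
The right side is nonincreasing in $\tau$. By (10), it suffices to show that its integral over $0<\tau<\nu_N$ tends to $0$ uniformly in $x,y$.

For the terms with $R$, we have
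$$\frac1{\nu_N}\int_0^{\nu_N}R_x\,d\tau\le\int_J|Q(t)|^2\min\Big(1,\frac1{\nu_Nd(x,t)}\Big)dt.$$
This tends to $0$ uniformly in $x$, as one sees by splitting the integral at $d(x,t)=\nu_N^{-1/2}$.

For the remaining term, extend $|Q|$ periodically and put $F_x(s)=|Q(x+s)|+|Q(x-s)|$. Then $P_x(\tau)=\int_0^{\pi/2}e^{-\tau s}F_x(s)\,ds$. Hilbert's inequality gives
$$\int_0^\infty P_x^2\,d\tau=\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{F_x(s)F_x(s')}{s+s'}\,ds\,ds'\le C\|Q\|_2^2 .$$
For bounded $Q$ we also have $P_x\le2\|Q\|_\infty/\tau$. Approximating $Q$ in $L^2$ by bounded functions, we conclude that
$$\sup_x\int_r^\infty P_x^2\,d\tau\to0\qquad(r\to\infty).$$
By Cauchy–Schwarz, for every $r>0$,
$$\int_0^\infty P_x\min(P_y,\varepsilon_N)\,d\tau\le r\|Q\|_1\varepsilon_N+\sup_z\int_r^\infty P_z^2\,d\tau .$$
Letting $N\to\infty$ and then $r\to\infty$ proves (a).

### Part (b)

For $Per^\pm$, let $\mathfrak G$ be the group generated by the translation $t\mapsto t+\pi$, and let $\chi$ be the character equal to $\pm1$ on this generator. For $Dir$, let $\mathfrak G$ be generated by the reflections in $0$ and $\pi$, and let $\chi=-1$ on both. In either case the extended function satisfies $Q(\omega t)=\omega'Q(t)$ for $\omega\in\mathfrak G$, where $\omega'=\pm1$ is the derivative of $\omega$.

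For $\tau>0$, the method of images gives
$$\gamma(x,y)=\sum_{\omega\in\mathfrak G}\chi(\omega)e^{ik|x-\omega y|}.$$
This formula extends $\gamma$ to $\mathbb R^2$, with $\gamma(\omega t,y)=\chi(\omega)\gamma(t,y)$. Consequently
$$\gamma(x,t)\gamma(t,y)=\sum_\omega e^{ik|x-\omega t|}\gamma(\omega t,y).$$
The intervals $\omega J$ tile the line, so (5) unfolds to
$$g(x,y;k)=-\frac1{2ik}\int_{\mathbb R}Q(t)\,\partial_t\big[e^{ik|x-t|}\gamma(t,y)\big]dt=\sum_\omega\chi(\omega)g^{\mathbb R}(x,\omega y;k).$$
Here $g^{\mathbb R}$ is given by (6) with the extended $Q$.

Let $g^*$ be the part of the integral $g^{\mathbb R}$ over $s\le\pi/4$. Cut the integrals at the points of $\pi\mathbb Z$ and bound each piece using $\Upsilon$. This gives $|g^*|\le C\Upsilon(k)$ for $\tau\ge0$, and
$$|(g^{\mathbb R}-g^*)(x,y;k)|\le C\Upsilon(k)e^{-\tau\max(|x-y|,\pi/2)}\qquad(\tau\ge1).$$
Therefore, for $x,y\in J$ and $k\in\Omega$,
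$$\Big|g(x,y;k)-\sum_\omega\chi(\omega)g^*(x,\omega y;k)\Big|\le C\Upsilon(k)e^{-\pi\tau/2}.$$
For $\tau\ge1$ this follows by summation over $\omega$. For $\tau\le1$ it follows from (7), since at most three terms of the sum are nonzero.

By (9) and (10), the integral of this error over $\Gamma_N$ is $O(\varepsilon_N)$. Finally,
$$\int_{\Gamma_N}e^{2iks}dk=\frac{\sin 2\nu_Ns}{s},$$
so $\frac1{2\pi}\int_{\Gamma_N}g^*dk=D_N$. Thus $T_N-\widetilde D_N\to0$ uniformly, and (b) follows from (a). ∎

## 4. Upper bounds

Let $0<\theta<1$ and $\mu_\theta(Q)<\mu<\infty$. By Lemma 5 there is $r$ such that $\Upsilon(k)\le\mu\tau^{-\theta}$ for $\tau\ge r$. If $\nu_N>r$, then (7) and (10) give
$$|T_N(x,y)|\le Cr\varepsilon_N+C\mu\int_0^\infty\tau^{-\theta}e^{-\tau d(x,y)}d\tau\le Cr\varepsilon_N+C\mu\,d(x,y)^{\theta-1}.$$
Together with Theorem 2(a), this yields
$$\limsup_{N\to\infty}\ \sup_{x,y}\,d(x,y)^{1-\theta}|K_N(x,y)|\le C\mu_\theta(Q). \tag{14}$$

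By the Hardy–Littlewood–Sobolev inequality, the kernel $d(x,y)^{\theta-1}$ maps $L^a$ to $L^b$ when $1<a<b<\infty$ and $1/a-1/b=\theta$. Hence
$$\|K_N\|_{a\to b}\le C\sup_{x,y}d(x,y)^{1-\theta}|K_N(x,y)|. \tag{15}$$
The functions $d(x,\cdot)^{\theta-1}$ are uniformly bounded in $L^{1/(1-\theta),\infty}$. So (15) also holds for the two Lorentz pairs in Theorem 1, by the Hölder and Minkowski inequalities.

**Lemma 7.** *For every pair $(a,b)$, and for the two Lorentz pairs, strong equiconvergence is equivalent to boundedness of the operator norms of $K_N$.*

*Proof.* One direction is the Banach–Steinhaus theorem. For the other, (14) with $\theta=1/2$ gives $\|K_N\|_{\infty\to\infty}\to0$ for every $Q\in L^2$. Since $L^\infty$ is dense in the domain space, boundedness of the norms implies strong convergence. ∎

## 5. The lower bound

**Proposition 8.** *Let $0<\theta<1$ and $\Lambda<\infty$. Suppose that for all sufficiently large $N$,*
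$$\Big|\iint K_N(x,y)f_1(x)f_2(y)\,dx\,dy\Big|\le\Lambda|I|^{1+\theta} \tag{16}$$
*for every interval $I\subset J$ and all $f_1,f_2$ with $|f_1|,|f_2|\le1_I$. Then $\mu_\theta(Q)\le C\Lambda$.*

The idea is to average the kernels over the spectral parameter so that the boundary terms vanish exactly. The average satisfies a transport equation, from which $Q$ can be read off. In this proof $C_Q$ may also depend on $\Lambda$ and on the first index from which (16) holds.

*Proof.* **Step 1: a continuous spectral parameter.** For $r\ge0$ let
$$U_r(x,y)=\frac1{2\pi}\int_{-r}^rg(x,y;w+i\tau_0)\,dw .$$
By (7), $g$ is bounded on $\Omega$. By Cauchy's theorem, $T_N-U_{\nu_N}$ is an integral of $g/2\pi$ over two vertical segments of length $\tau_0$. Theorem 2(a) therefore gives
$$|U_r-K_N|\le C_Q\qquad(\nu_N\le r\le\nu_{N+1},\ N\text{ large}).$$
For $r$ in a bounded set, $U_r$ is uniformly bounded. Thus, for all $r\ge0$ and all $I,f_1,f_2$ as in (16),
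$$\Big|\iint U_r(x,y)f_1(x)f_2(y)\,dx\,dy\Big|\le\Lambda|I|^{1+\theta}+C_Q|I|^2. \tag{17}$$

**Step 2: averaging.** Fix $\zeta\in C_c^\infty(0,3)$ with $\zeta=1$ on $[1/2,5/2]$. For $\xi\in\mathbb R$ and $\ell>0$ put
$$\eta(s)=\ell^{-1}\zeta(s/\ell)e^{i\xi s},\qquad \rho(w)=\int_0^\infty\eta(s)\cos(2ws)\,ds .$$
Writing $\hat\zeta(w)=\int\zeta(s)e^{iws}ds$, we have
$$\rho(w)=\tfrac12\hat\zeta\big(\ell(\xi+2w)\big)+\tfrac12\hat\zeta\big(\ell(\xi-2w)\big).$$
So $\rho$ is an even Schwartz function, and $\|\rho'\|_{L^1}\le\|\hat\zeta'\|_{L^1}$ uniformly in $\xi$ and $\ell$. Define
$$H(x,y)=-\int_0^\infty\rho'(r)U_r(x,y)\,dr=\frac1{2\pi}\int_{\mathbb R}\rho(w)\,g(x,y;w+i\tau_0)\,dw .$$
By (17), uniformly in $\xi$ and $\ell$,
$$\Big|\iint H(x,y)f_1(x)f_2(y)\,dx\,dy\Big|\le C\Lambda|I|^{1+\theta}+C_Q|I|^2. \tag{18}$$

The function $\rho$ is entire, and for $t\ge0$ it satisfies
$$|\rho(w+it)|\le C_{\xi,\ell}\,e^{6\ell t}(1+|w|)^{-2}.$$
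Suppose that $\delta(x)+\delta(y)\ge7\ell$. In the contribution of $g-g^\circ$ to $H$, move the line of integration up by $t$. By (8) this contribution is $O(e^{-\ell t})$ as $t\to\infty$, so it is zero.

Fourier inversion gives $\int\rho(w)e^{2iws}dw=\frac\pi2\eta(s)$ for $s>0$. Hence (6) yields, whenever $\delta(x)+\delta(y)\ge7\ell$,
$$H(x,y)=-\frac14\int_{|x-y|/2}^\infty\big[Q(m+s)-Q(m-s)\big]\eta(s)e^{-2\tau_0s}ds. \tag{19}$$

**Step 3: recovering $Q$ up to a local constant.** Call a pair $(z,\ell)$ *admissible* if $z\in J$ and $0<6\ell\le\delta(z)$. A *bump* for $(z,\ell)$ is a Lipschitz function $\phi$ on $\mathbb R$, supported in $[z-\ell,z+\ell]$, with $|\phi'|\le1/\ell$. In particular $|\phi|\le1$. For an admissible pair put
$$\psi(y)=\Big(1-\frac{|y-z+3\ell|}{\ell}\Big)_+,\qquad c(z,\ell)=\frac1\ell\int Q\psi .$$
Note that $\int\psi=\ell$, and that $c(z,\ell)$ does not depend on $\xi$.

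Consider the rectangle $[z-\ell,z+\ell]\times[z-4\ell,z-2\ell]$. On it, $\delta(x)+\delta(y)\ge7\ell$ and $\ell\le x-y\le5\ell$. By (19), $H$ is absolutely continuous there along the lines $x+y=\text{const}$, and
$$(\partial_x-\partial_y)H=\frac{Q(x)-Q(y)}{4\ell}\,e^{i\xi(x-y)/2-\tau_0(x-y)}.$$

Let $\phi$ be a bump and put $E(x,y)=e^{i\xi(x+y)/2+\tau_0(x-y)}$. Multiply the last identity by $E(x,y)\phi(x)\psi(y)$ and integrate by parts along those lines. Since $(\partial_x-\partial_y)E=2\tau_0E$, no factor of $\xi$ appears, and we get
$$\frac14\int\big(Q(x)-c(z,\ell)\big)e^{i\xi x}\phi(x)\,dx=-\iint HE\,\big[\phi'(x)\psi(y)-\phi(x)\psi'(y)+2\tau_0\phi(x)\psi(y)\big]dx\,dy.$$
On the right, $H$ is tested against three products of a function of $x$ and a function of $y$. All these functions are supported in $[z-4\ell,z+\ell]$, and each product is bounded by $C/\ell$. So (18) gives, for all $\xi\in\mathbb R$,
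$$\Big|\int\big(Q-c(z,\ell)\big)e^{i\xi x}\phi\,dx\Big|\le C\Lambda\ell^\theta+C_Q\ell. \tag{20}$$

**Step 4: bounding the local constant.** Let $(z,\ell)$ be admissible, with $\ell\le\pi/16$. Put $\ell'=7\ell/6$. Put $z'=z+\ell$ if $z\le\pi/2$, and $z'=z-\ell$ otherwise. Then $\delta(z')\ge7\ell$, so $(z',\ell')$ is admissible.

The tent function with slopes $\pm1/\ell'$ on the segment between $z$ and $z'$ is a bump for both pairs. Its integral is $3\ell/14$. Applying (20) with $\xi=0$ to both pairs, we obtain
$$|c(z,\ell)-c(z',\ell')|\le C\Lambda\ell^{\theta-1}+C_Q .$$
Iterate until the scale exceeds $\pi/16$; at that point $|c|\le16\|Q\|_1/\pi$. This takes $O(\log(e/\ell))$ steps, and the terms $\ell^{\theta-1}$ decrease geometrically because $\theta<1$. Thus every admissible pair satisfies
$$|c(z,\ell)|\le C\Lambda\ell^{\theta-1}+C_Q\log(e/\ell).$$
Combining this with (20), we get for every bump and every $\xi$
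$$\Big|\int Qe^{i\xi x}\phi\,dx\Big|\le C\Lambda\ell^\theta+C_Q\,\ell\log(e/\ell). \tag{21}$$

**Step 5: passing to intervals.** Let $I=(t_0,t_0+h)\subset J$. For $j\in\mathbb Z$ put
$$\ell_j=\frac h{12}\Big(\frac67\Big)^{|j|},\qquad z_j=\begin{cases}t_0+6\ell_j,&j\le0,\\ t_0+h-6\ell_j,&j\ge0.\end{cases}$$
Each pair $(z_j,\ell_j)$ is admissible. The distances from $z_j$ to $z_{j\pm1}$ equal $\ell_j$ or $6\ell_j/7$.

Let $\phi_j$ be the piecewise linear hat function supported on $[z_{j-1},z_{j+1}]$ with $\phi_j(z_j)=1$. Then $\sum_j\phi_j=1_I$, and $\frac67\phi_j$ is a bump for $(z_j,\ell_j)$. Summing (21) over $j$ gives
$$\Big|\int_IQe^{i\xi x}dx\Big|\le C\Lambda h^\theta+C_Q\,h\log(e\pi/h).$$
The last term is $o(h^\theta)$, so $\mu_\theta(Q)\le C\Lambda$. ∎

**Proof of Theorem 1.** By Hölder's inequality, the left side of (16) is at most
$$\|K_N\|_{a\to b}\,|I|^{1/a}|I|^{1-1/b}=\|K_N\|_{a\to b}\,|I|^{1+\theta}.$$
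The same holds, up to a constant, for the Lorentz pairs. Proposition 8 therefore gives
$$\mu_\theta(Q)\le C\limsup_{N\to\infty}\|K_N\|_{a\to b},$$
and likewise for the Lorentz pairs. Together with (14) and (15), this proves that the three quantities are comparable. Statement 1 is immediate, and statement 2 follows from Lemma 7. ∎

## 6. The corollaries and examples

For a continuous kernel $K$ put
$$[K]_r=\sup_x\|K(x,\cdot)\|_r+\sup_y\|K(\cdot,y)\|_r.$$
This quantity bounds the norms $L^1\to L^r$ and $L^{r'}\to L^\infty$. By interpolation and the inclusions between Lebesgue spaces on $J$,
$$\|K\|_{a\to b}\le C[K]_r\qquad\text{if }1/a-1/b\le1-1/r. \tag{22}$$

**Proof of Corollary 3.** Let $r\ge1$ satisfy $1-1/r<\theta_Q$, and choose $\theta$ strictly between these two numbers. Then $\mu_\theta(Q)=0$ and $(1-\theta)r<1$. So (14) gives
$$[K_N]_r\to0\qquad\text{whenever }1-1/r<\theta_Q. \tag{23}$$
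The first assertion follows from (22) and (23).

If $1/a-1/b>\theta_Q$, choose $a<a_1<b_1<b$ with $1/a_1-1/b_1>\theta_Q$. By Theorem 1 the norms $\|K_N\|_{a_1\to b_1}$ are unbounded, hence so are the norms $\|K_N\|_{a\to b}$. The Banach–Steinhaus theorem provides $f$. ∎

**Proof of Corollary 4.** (a) For bounded $Q$ we have $\theta_Q=1$, so Corollary 3 settles the case $p=\infty$.

Let $p<\infty$. From (4), (10) and (11),
$$|T_N(x,y)|\le C\int_J\frac{|Q(t)|\,dt}{d(x,t)+d(t,y)}\le2C\int_J\frac{|Q(t)|\,dt}{d(x,t)+d(x,y)}.$$
The same bound holds with $x$ and $y$ interchanged on the right. Hilbert's inequality in $L^p$ now gives $[T_N]_p\le C\|Q\|_p$, uniformly in $N$.

For bounded $Q$, (23) and Theorem 2(a) give $[T_N]_p\to0$. Since $T_N$ is linear in $Q$, this extends by density to every $Q\in L^p$. Theorem 2(a) and (22) complete the proof of (a).

(b) For $1/2<\beta<1$ let $Q_\beta(t)=|t-\pi/2|^{\beta-1}$. Then $M_{Q_\beta}(h)\asymp h^\beta$ for small $h$, so $\theta_{Q_\beta}=\beta$. If $1/a-1/b>1-1/p$, choose $\beta$ strictly between these two numbers. Then $Q_\beta\in L^p$, and Corollary 3 applies.

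For the triple $(\infty,1,\infty)$, formulas (6), (8) and (10) give
$$T_N\big(\tfrac\pi2,\tfrac\pi2\big)=-\frac1{2\pi}\int_0^{\pi/2}\big[Q(\tfrac\pi2+s)-Q(\tfrac\pi2-s)\big]\frac{\sin2\nu_Ns}{s}\,ds+O(\|Q\|_1).$$
Regard the integral term as a functional on the real continuous functions $Q$ vanishing at $0$ and $\pi$. Its norm is
$$\frac1\pi\int_0^{\pi/2}\frac{|\sin2\nu_Ns|}{s}\,ds\to\infty.$$
By Banach–Steinhaus, it is unbounded on some such $Q$. For this $Q$, Theorem 2(a) shows that $\|K_N\|_{1\to\infty}=\sup|K_N|$ is unbounded. A second application of Banach–Steinhaus gives $f$.

(c) Sufficiency follows from (a) and the Sobolev embedding $H^{1-\alpha}\subset L^p$, where $1/p=\alpha-1/2$. For necessity, suppose $1/a-1/b>3/2-\alpha$ and choose $\beta$ strictly between these numbers. The Fourier coefficients of $Q_\beta$ are $O(|n|^{-\beta})$, so $Q_\beta\in H^{1-\alpha}$. Now apply Corollary 3. ∎

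**Example A: strong and norm equiconvergence differ.** Let $1<a<b<\infty$ and $\beta=1/a-1/b>1/2$. Then $0<\mu_\beta(Q_\beta)<\infty$. By Theorem 1, strong equiconvergence holds for $Q_\beta$, while norm equiconvergence fails.

**Example B: oscillation can replace integrability.** Let
$$Q(t)=\frac{\cos(e^{1/t})}{\sqrt t\,\log(1/t)}\quad(0<t\le1/4),\qquad Q(t)=0\quad(t>1/4).$$
Then $Q\in L^2$, but $Q\notin L^p$ for any $p>2$. Hence $v\notin H^{-\alpha}$ for any $\alpha<1$. The results of [1, 6] quoted above therefore cover only pairs with $1/a-1/b\le1/2$.

On $I_j=[2^{-j-1},2^{-j}]$, $j\ge2$, the phases $\xi t\pm e^{1/t}$ have second derivative at least $e^{2^j}$ in modulus. Van der Corput's lemma and the trivial bound give, uniformly in $\xi$,
$$\Big|\int_{I\cap I_j}Qe^{i\xi t}dt\Big|\le C2^{j/2}\min\big(|I|,e^{-2^{j-1}}\big).$$
Summing over $j$, we get $M_Q(h)=O\big(h\sqrt{\log(1/h)}\big)$, so $\theta_Q=1$. By Corollary 3, norm equiconvergence holds for every pair $(a,b)\ne(1,\infty)$.

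**Example C: measure potentials.** Consider $Per^\pm$, and let $Q$ be periodic and of bounded variation, so that $v$ is a measure. Then
$$\lim_{N\to\infty}\|K_N\|_{1\to\infty}=\tfrac14\max_t|v(\{t\})|.$$

To see this, put $\Phi(w)=\int_w^\infty s^{-1}\sin s\,ds$. Since $Q(m+s)-Q(m-s)=v([m-s,m+s])$ for almost every $s>0$, Fubini's theorem gives, for $|x-y|\le\pi/2$,
$$D_N(x,y)=-\frac1{2\pi}\int_{|t-m|\le\pi/4}\Phi\Big((2N+1)\max\big(\tfrac{|x-y|}2,|t-m|\big)\Big)\,dv(t)+O(1/N).$$
We have $|\Phi(w)|\le\Phi(0)=\pi/2$ for $w\ge0$, and $\Phi(w)\to0$ as $w\to\infty$. Also
$$\sup_m|v|([m-\epsilon,m+\epsilon])\to\max_t|v(\{t\})|\qquad(\epsilon\to0).$$
Hence $\limsup_N\sup|D_N|\le\frac14\max_t|v(\{t\})|$. Taking $x=y$ at a largest atom gives the matching lower bound. At each point at most one term of $\widetilde D_N$ is nonzero, so (2) proves the claim.

Thus the strong equiconvergence proved in [1] for measure potentials is, for $Per^\pm$, norm equiconvergence exactly when the measure has no atoms.

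## References

1. P. Djakov and B. Mityagin, *Equiconvergence of spectral decompositions of Hill–Schrödinger operators*, J. Differential Equations **255** (2013), 3233–3283; arXiv:1110.6696.
2. V. A. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, 1986.
3. I. V. Sadovnichaya, *Equiconvergence of the trigonometric Fourier series and the expansion in eigenfunctions of the Sturm–Liouville operator with a distribution potential*, Trudy Mat. Inst. Steklova **261** (2008), 249–257.
4. I. V. Sadovnichaya, *Equiconvergence of eigenfunction expansions for Sturm–Liouville operators with a distributional potential*, Mat. Sb. **201**:9 (2010); see also arXiv:0806.3016.
5. I. V. Sadovnichaya, *Equiconvergence of spectral decompositions for the Dirac system with potential in Lebesgue spaces*, Trudy Mat. Inst. Steklova **293** (2016), 296–324.
6. A. M. Savchuk and I. V. Sadovnichaya, *Equiconvergence of spectral decompositions for Sturm–Liouville operators with a distributional potential in scales of spaces*, Dokl. RAN. Math. Inf. Proc. Upr. **496** (2021), 56–58.
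7. A. M. Savchuk and A. A. Shkalikov, *Sturm–Liouville operators with distribution potentials*, Trans. Moscow Math. Soc. **64** (2003), 143–192.
8. A. M. Savchuk and A. A. Shkalikov, *The Dirac operator with complex-valued summable potential*, arXiv:1412.6757.
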